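\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.8cm,right=2.8cm,bottom=3.1cm,top=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\wzero}{\overline{w_0}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\flip}{flip}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

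\title{Rotations and flips in rank two from multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected simple complex group of rank $2$. Zickert showed that rotating a triple of affine flags and flipping the diagonal of a quadruple act on Fock--Goncharov coordinates by explicit sequences of mutations. We give a short proof, with the same coordinates and the same sequences. Mutation produces only regular functions, and each coordinate is, up to a scalar, the only regular invariant of its weight. It is therefore enough to follow the weights through the mutations.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simply connected semisimple complex group and $S$ a punctured surface. Fock and Goncharov~\cite{FG} attach coordinates on the moduli space $\A_{G,S}$ to an ideal triangulation of $S$ with ordered triangles. Every change of chart is a composition of \emph{rotations} of a triangle and \emph{flips} in a quadrilateral. For $\SL(n,\C)$ they realized these by mutations. Zickert~\cite{Z} did so for the simple groups of rank $2$. His proof computes both moves as rational maps in factorization coordinates and compares the results with the mutation formulas. The comparison is written out for $C_2$.

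Le~\cite{Le1,Le2} treated the classical groups and $G_2$ using tensor invariants. Goncharov and Shen~\cite{GS} treat all $G$, by showing that their cluster structure is unchanged by braid moves and then by the cyclic shift. Gilles~\cite{Gilles} gives sequences for all $G$ using Coxeter elements and determinantal identities of Fomin--Zelevinsky and Yang--Zelevinsky. These works use mutation sequences adapted to their own constructions.

We prove Zickert's theorem without computing the rotation or the flip, and without identifying any intermediate variable as a function of the flags. The main point is Proposition~\ref{prop:Criterion}: \emph{a variable obtained by mutation equals one of the desired coordinates as soon as it has the same weight.} Its proof is the same for both moves, for all four root data and for every sequence of mutations. It uses a single determinantal identity, and needs no braid moves, folding or twist map. What remains is to mutate the quivers, which is needed even to state the theorem, and to add up weights. We do this by hand in Section~\ref{sec:Rank2}.

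The ingredients have earlier sources. The description of the coordinates as tensor invariants of minimal weight, and the practice of following weights through mutations, appear in~\cite{Le1,Le2,LeLuo}; see also~\cite{GS}. The passage from one-step mutations to all mutations in Lemma~\ref{lem:Regular} is the ``starfish'' argument of~\cite{BFZ,FP}. The monomials $t_k$ below are the summands of the potential of~\cite{GSpot}. Our contribution is to combine these with multiplicity one and reduction modulo primes, so that the count of weights becomes a complete proof.

\section{Statement of results}\label{sec:Results}
From now on $G$ is simply connected of type $A_2$, $B_2$, $C_2$ or $G_2$. Write its Cartan matrix as $(\langle\alpha_i^\vee,\alpha_j\rangle)=\left(\begin{smallmatrix}2&-p\\-q&2\end{smallmatrix}\right)$ and let $m$ be the number of positive roots. In the four cases
\[
(p,q,m)=(1,1,3),\quad(1,2,4),\quad(2,1,4),\quad(3,1,6).
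\]
Let $N$ be a maximal unipotent subgroup, $\A=G/N$, and $\Conf_n^*(\A)$ the space of $n$-tuples of pairwise generic points of $\A$ modulo $G$. In Section~\ref{sec:Quivers} we recall Zickert's quiver $Q_G$. It has six frozen vertices $a_{ij}$, two on each side of a triangle, and non-frozen vertices $a_1,\dots,a_{m-2}$. Definition~\ref{def:M} gives the coordinate map $\M\colon\Conf_3^*(\A)\dashrightarrow T_{Q_G}$ to its seed torus. A sequence of mutations is listed by the indices of the vertices and performed from left to right.

\subsection{Rotations}
Let $\rot(g_0N,g_1N,g_2N)=(g_2N,g_0N,g_1N)$, and put
\[
\mu^{\rot}_{A_2}=\id,\qquad \mu^{\rot}_{B_2}=\mu^{\rot}_{C_2}=\mu_{(1,2)},\qquad \mu^{\rot}_{G_2}=\mu_{(1,2,3,1,4,2)}.
\]

\begin{theorem}[{\cite[Lemma~2.1, Thm.~2.2]{Z}}]\label{thm:Rotation}
The map $\M$ is birational. There is an isomorphism $\mu_G^{\rot}(Q_G)\cong Q_G$ taking $a_{ij}$ to $a_{i+1,j+1}$ (indices modulo $3$), and with this identification $\M\circ\rot=\mu_G^{\rot}\circ\M$.
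\end{theorem}

\subsection{The flip}
Let $s_G$ be the central element defined in Section~\ref{sec:Lie}. The two diagonals cut a quadruple $(g_0N,\dots,g_3N)$ into the four triples below, where we omit $N$. The table renames the vertices of the copy of $Q_G$ attached to each triple.
\begin{equation}\label{eq:Names}
\begin{array}{c|ccccccc}
&a_{01}&a_{10}&a_{12}&a_{21}&a_{20}&a_{02}&a_k\\\hline
(g_0s_G,g_1,g_2)&a_{01}&a_{10}&a_{12}&a_{21}&a_\infty&a_0&\bar a_k\\
(g_0,g_2,g_3)&a_\infty&a_0&a_{23}&a_{32}&a_{30}&a_{03}&a_k\\\hline
(g_0,g_1s_G,g_3)&a_{01}&a_{10}&a_0'&a_\infty'&a_{30}&a_{03}&\bar a_k'\\
(g_1,g_2,g_3)&a_{12}&a_{21}&a_{23}&a_{32}&a_0'&a_\infty'&a_k'
\end{array}
\end{equation}
For $A_2$, interchange the subscripts $0$ and $\infty$ in the rows containing $s_G$. Gluing the first two copies along equally named vertices gives the quiver $Q_{02}=Q_G\cup_{02}Q_G$, and gluing the last two gives $Q_{13}=Q_G\cup_{13}Q_G$. Applying $\M$ to the triples gives maps $\M_{kl}\colon\Conf_4^*(\A)\dashrightarrow T_{Q_{kl}}$. Put
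\begin{gather*}
\mu^{\flip}_{A_2}=\mu_{(0,\infty,1,\bar1)},\qquad
\mu^{\flip}_{B_2}=\mu^{\flip}_{C_2}=\mu_{(0,\infty,1,2,\bar1,\bar2,0,1,\bar1)},\\
\mu^{\flip}_{G_2}=\mu_{(0,\infty,3,2,1,3,4,2,\bar1,\bar2,\bar4,0,3,1,4,\bar3,\bar1,\bar2,0,3,\bar3,\bar2,\bar1,\bar3)}.
\end{gather*}

\begin{theorem}[{\cite[Lemma~2.4, Thm.~2.6]{Z}}]\label{thm:Flip}
The maps $\M_{02}$ and $\M_{13}$ are birational. There is an isomorphism $\mu_G^{\flip}(Q_{02})\cong Q_{13}$ fixing the frozen vertices, and with this identification $\M_{13}=\mu_G^{\flip}\circ\M_{02}$.
\end{theorem}

In both theorems the isomorphism is canonical: it matches vertices of equal weight in the sense of Section~\ref{sec:Weights}.

\section{Quivers, seed tori, and mutations}\label{sec:Quivers}
\subsection{Mutations}
Our quivers have vertices of types $1$ and $2$. An arrow $u\to v$ contributes $r(u,v)$ to $\varepsilon_{uv}$ and $-r(v,u)$ to $\varepsilon_{vu}$. Here $r(u,v)$ is $1$ if the types agree, $q$ if they are $(1,2)$, and $p$ if they are $(2,1)$. A half-arrow contributes half as much. We use the same letter for a vertex and its coordinate on the seed torus $T_Q=(\C^*)^{\text{vertices}}$, and record the quiver by the ratios
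\[
X_u=\prod_v v^{\varepsilon_{uv}}.
\]
Let $x$ be non-frozen, and write $X_x=M_+/M_-$ with $M_\pm$ coprime monomials. Mutation at $x$ replaces $x$ by $x^\dagger$, where $xx^\dagger=M_++M_-$. The usual mutation rule for $\varepsilon$ says the following.
\begin{equation}\label{eq:Rule}
\parbox{0.83\textwidth}{$X_{x^\dagger}=M_-/M_+$. In every other $X_u$, replace $x$ by $M_+/x^\dagger$ if it is in the numerator, and by $M_-/x^\dagger$ if it is in the denominator.}
\end{equation}
We use the Laurent phenomenon in the following form \cite[Thm.~3.1]{FZ1}, \cite[Prop.~11.2]{FZ2}. Given any seed, every variable obtained from it by mutations is a polynomial in the variables of that seed divided by a monomial in the non-frozen ones.

\subsection{The quiver $Q_G$}
Put $(i_k,r_k)=(1,q)$ for odd $k$ and $(i_k,r_k)=(2,p)$ for even $k$. It is convenient to give the vertices second names:
\[
(b_1,\dots,b_{m+2})=\begin{cases}(a_{02},a_{20},a_1,a_{21},a_{12})&\text{for }A_2,\\
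(a_{20},a_{02},a_1,\dots,a_{m-2},a_{12},a_{21})&\text{otherwise,}\end{cases}
\qquad c_1=a_{01},\quad c_m=a_{10}.
\]
The vertices $b_k$ and $c_k$ have type $i_k$; for $A_2$ the types do not affect $\varepsilon$. The arrows are
\[
b_k\to b_{k+2}\ \ (1\le k\le m),\qquad b_{k+1}\to b_k\ \ (2\le k\le m),\qquad b_{k+2}\to c_k\to b_k\ \ (k=1,m),
\]
and the half-arrows are $b_2\to b_1$, $b_{m+2}\to b_{m+1}$ and $c_1\to c_m$. (Reversing all arrows would not change any mutation map.) Setting $c_k=1$ for $1<k<m$, we have
\begin{equation}\label{eq:X}
X_{b_k}=\frac{t_{k-2}}{t_k}\quad(3\le k\le m),\qquad\text{where}\quad t_k=\frac{c_k\,b_{k+1}^{r_k}}{b_k\,b_{k+2}}\quad(1\le k\le m).
\end{equation}

\subsection{Gluing}
When two quivers are glued, the matrices $\varepsilon$ are added and the glued vertices are unfrozen. Thus the ratio at a glued vertex is the product of its two ratios. If $b_k$ is frozen and $b$ is the other vertex on its side, then
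\[
X_{b_k}=\frac1{t_k}\cdot\frac{b^{r_k/2}}{b_k}\quad(k=1,2),\qquad X_{b_k}=t_{k-2}\cdot\frac{b_k}{b^{r_k/2}}\quad(k=m+1,m+2).
\]
In $Q_{13}$, each vertex $b_k$ with $k>m$ of the triangle $013$ is glued to the vertex $b_l$ with $l\le2$ and $i_l=i_k$ of the triangle $123$. The second factors cancel, so at this vertex
\begin{equation}\label{eq:Xglued}
X=t_{k-2}^{013}\big/t_l^{123}.
\end{equation}

\section{Preliminaries on Lie groups}\label{sec:Lie}
Fix Chevalley generators $e_i,f_i$, with maximal torus $H$ and unipotent subgroups $N,N_-$. Let $y_i(t)=\exp(tf_i)$ and $\overline{s_i}=\exp(-e_i)\exp(f_i)\exp(-e_i)$, and lift Weyl group elements $w$ to $\overline w$ along reduced words. The element $s_G=\wzero^{\,2}=\prod_{\alpha>0}\alpha^\vee(-1)$ is central, and $s_G^2=1$ \cite[Sec.~2.3]{FG}.

We write $h^\lambda$ for the value of a weight $\lambda$ on $h\in H$, and put $\lambda^*=-w_0\lambda$. We write $\lambda=\lambda_+-\lambda_-$, where $\lambda_\pm$ are dominant and involve no common fundamental weight. For dominant $\lambda$, let $V_\lambda$ be the irreducible module with highest weight vector $v_\lambda$. For $\gamma=w\omega_i$, the weight space $V_{\omega_i}(\gamma)$ is a line, and the \emph{minor} $\Delta^\gamma(g)$ is the coefficient of $\overline wv_{\omega_i}$ in $gv_{\omega_i}$.

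We use three standard facts.
\begin{enumerate}
\item[(F1)] The ring $\C[G^n]$ is factorial and its units are constant \cite{Popov}.
\item[(F2)] The multiplicity of $V_\kappa$ in $V_\lambda\otimes V_\nu$ is the dimension of the space of $v\in V_\nu(\kappa-\lambda)$ with $e_j^{\langle\lambda,\alpha_j^\vee\rangle+1}v=0$ for all $j$ \cite[Thm.~2.1]{PRV}.
\item[(F3)] Let $\partial_iF(g)=\frac d{dt}F(gy_i(t))|_{t=0}$. If $ws_i$ is longer than $w$ and $j\ne i$, then
\[
\Delta^{w\omega_i}\,\partial_i\Delta^{ws_i\omega_i}-\Delta^{ws_i\omega_i}\,\partial_i\Delta^{w\omega_i}=(\Delta^{w\omega_j})^{-\langle\alpha_j^\vee,\alpha_i\rangle}.
\]
This is \cite[Thm.~1.17]{FZ0} with $v=1$, since $f_iv_{\omega_i}=\overline{s_i}v_{\omega_i}$.
\end{enumerate}

Put $w_k=s_{i_m}s_{i_{m-1}}\cdots s_{i_k}$ for $1\le k\le m$, put $w_{m+1}=w_{m+2}=1$, and let $\gamma_k=w_k\omega_{i_k}$. In the basis $\omega_1,\omega_2$ the weights $\gamma_1,\dots,\gamma_{m+2}$ are
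\begin{equation}\label{eq:Gammas}
\begin{array}{rl}
A_2:&(0,-1),\ (-1,0),\ (-1,1),\ (0,1),\ (1,0),\\
B_2,C_2:&(-1,0),\ (0,-1),\ (1,-q),\ (p,-1),\ (1,0),\ (0,1),\\
G_2:&(-1,0),\ (0,-1),\ (1,-1),\ (3,-2),\ (2,-1),\ (3,-1),\ (1,0),\ (0,1).
\end{array}
\end{equation}
With $w=w_{k+1}$ and $i=i_k$, (F3) reads
\begin{equation}\label{eq:Wronskian}
\Delta^{\gamma_{k+2}}\,\partial_i\Delta^{\gamma_k}-\Delta^{\gamma_k}\,\partial_i\Delta^{\gamma_{k+2}}=(\Delta^{\gamma_{k+1}})^{r_k}\qquad(1\le k\le m).
\end{equation}

\section{Configuration spaces of tuples}
\subsection{The coordinates}
A pair $(g_iN,g_jN)$ is \emph{generic} if $g_i^{-1}g_j\in N\wzero h_{ij}N$ for some $h_{ij}\in H$, which is then unique. We have $h_{ji}=w_0(h_{ij})^{-1}s_G$. A generic pair has trivial stabilizer, so a point of $\Conf_3^*(\A)$ has a unique representative $(N,\wzero hN,gs_GN)$, where $h=h_{01}$.

\begin{definition}\label{def:M}
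For $\gamma=w\omega_i$, let
\[
F_\gamma(N,\wzero hN,gs_GN)=h^{(\gamma_+)^*}\Delta^\gamma(g).
\]
The map $\M$ is given by $b_k=F_{\gamma_k}$, $a_{01}=h^{\omega_1}$ and $a_{10}=h^{\omega_2}$.
\end{definition}

If $g\in N_-kN$ with $k\in H$, then $h_{12}=w_0(h)^{-1}k$. This and the formula for $h_{ji}$ give $F_{\omega_i}=h_{12}^{\omega_i}$ and $F_{w_0\omega_i}=h_{20}^{\omega_i^*}$. Hence
\[
(a_{ij},a_{ji})=(h_{ij}^{\omega_1},h_{ij}^{\omega_2})\qquad\text{for }ij=01,12,20.
\]
So $\rot$ permutes the frozen coordinates as in Theorem~\ref{thm:Rotation}, and equally named entries of~\eqref{eq:Names} are equal functions. Note also that every coordinate, including $a_{01}$ and $a_{10}$, is some $F_\gamma$ evaluated on three of the flags.

\begin{remark}
Writing $gN=ukN$ with $u\in N_-$ gives $F_\gamma=\Delta^\gamma(u)\,h^{(\gamma_+-\omega_i)^*}h_{12}^{\omega_i}$. By~\eqref{eq:Gammas}, $\M$ is therefore the minor coordinates followed by the monomial map of \cite[Sec.~8.1]{Z}. For $B_2$ the formula for $a_2$ printed there lacks a factor $a_{01}$, without which the exchange relations are not homogeneous.
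\end{remark}

\begin{lemma}\label{lem:Birational}
The maps $\M$, $\M_{02}$ and $\M_{13}$ are birational. The same holds for the split group over any field.
\end{lemma}
\begin{proof}
This is well known (see~\cite{BZ}), but we need the second statement. The coordinates $a_{01},a_{10}$ determine $h$, and $b_{m+1},b_{m+2}$ then determine $k$, where $gN=ukN$. It remains to recover $u\in N_-$ from its minors. Write $u=u_1\cdots u_m$ in root subgroups, with $u_l=\overline{w_{l+1}}\,y_{i_l}(\tau_l)\,\overline{w_{l+1}}^{\,-1}$. For $j<l$ we have $\overline{w_l}^{\,-1}u_j\overline{w_l}\in N_-$, so $u_j$ does not affect $\Delta^{\gamma_l}(u)$. Since $\Delta^{s_i\omega_i}(y_i(\tau)g)=\tau\Delta^{\omega_i}(g)+\Delta^{s_i\omega_i}(g)$, we get
\[
\Delta^{\gamma_l}(u)=\tau_l\,\Delta^{\gamma_{l+2}}(u)+\Delta^{\gamma_l}(u_{l+1}\cdots u_m).
\]
These equations can be solved rationally for $\tau_m,\dots,\tau_1$ in turn. Finally, as generic pairs have trivial stabilizer, a general quadruple amounts to two triples with the same edge coordinates on the diagonal.
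\end{proof}

\subsection{Weights}\label{sec:Weights}
We regard functions of $n$ flags as functions on $G^n$. A $G$-invariant function has \emph{weight} $(\lambda_0,\dots,\lambda_{n-1})$ if replacing $g_jN$ by $g_jhN$ multiplies it by $h^{\lambda_j}$. The regular invariants of this weight are the functions $\theta(g_0v_{\lambda_0}\otimes\dots\otimes g_{n-1}v_{\lambda_{n-1}})$ with $\theta$ an invariant linear form. In particular, they vanish unless all $\lambda_j$ are dominant, and they do not depend on $g_j$ if $\lambda_j=0$.

\begin{lemma}\label{lem:MultOne}
Let $\gamma=w\omega_i$. The function $F_\gamma$ is regular on $G^3$ and irreducible. It has weight $(\gamma_-,(\gamma_+)^*,\omega_i)$, and it spans the regular invariants of this weight.
\end{lemma}
\begin{proof}
The weight follows from the definition and from $\Delta^\gamma(hgh')=h^\gamma\Delta^\gamma(g)h'^{\,\omega_i}$ for $h,h'\in H$. Let $F$ be a regular invariant of this weight. Then $g\mapsto F(N,\wzero N,gs_GN)$ has the form $\xi(gv_{\omega_i})$ with $\xi\in V_{\omega_i}^*$, and is multiplied by $h^\gamma$ when $g$ is replaced by $hg$. Since $V_{\omega_i}(\gamma)$ is a line, this function is a multiple of $\Delta^\gamma$. So $F$ is a multiple of $F_\gamma$.

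A vector of the extremal weight $\gamma$ lies at an end of each $\alpha_j$-string, so it is killed by $e_j^{\langle\gamma_-,\alpha_j^\vee\rangle+1}$. By (F2), $V_{\gamma_+}$ occurs in $V_{\gamma_-}\otimes V_{\omega_i}$. Hence a nonzero $F$ exists, and $F_\gamma$ is regular.

By (F1) and connectedness, the factors of $F_\gamma$ are again invariants with dominant weights. In a factorization into two factors, one has third weight $0$, and hence has weight $(\lambda,\lambda^*,0)$ for some $\lambda$. Then $\gamma_--\lambda$ and $\gamma_+-\lambda$ are both dominant. Thus $\lambda=0$ and that factor is constant.
\end{proof}

\begin{lemma}\label{lem:Log}
Let $\partial_i$ act on the last argument. For $i=i_k$ we have $t_k=\partial_i\log(b_k/b_{k+2})$. In particular, $t_k$ has weight $(0,0,-\alpha_i)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:Gammas}, the weight $(\gamma_k)_++(\gamma_{k+2})_+-r_k(\gamma_{k+1})_+$ is $\omega_1^*$ for $k=1$, is $\omega_2^*$ for $k=m$, and is $0$ otherwise. The powers of $h$ in $t_k$ therefore cancel, leaving $t_k=(\Delta^{\gamma_{k+1}})^{r_k}/(\Delta^{\gamma_k}\Delta^{\gamma_{k+2}})$. Now use~\eqref{eq:Wronskian}.
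\end{proof}

\subsection{A positive point}
\begin{lemma}\label{lem:Positive}
There is a triple at which all coordinates of $\M$ and $\M\circ\rot$ are positive, and a quadruple at which all coordinates of $\M_{02}$ and $\M_{13}$ are positive.
\end{lemma}
\begin{proof}
Let $f=f_1+f_2$. Then $\Delta^{\gamma_k}(\exp tf)=d_kt^{n_k}$, where $n_k$ is the height of $\omega_{i_k}-\gamma_k$ and $d_{m+1}=d_{m+2}=1$. As $f$ acts on $v_{\omega_i}$ as $f_i$ does, \eqref{eq:Wronskian} gives $(n_k-n_{k+2})d_kd_{k+2}=d_{k+1}^{r_k}$. Since $\gamma_{k+2}-\gamma_k=w_{k+1}\alpha_{i_k}$ is a positive root, all $d_k$ are positive.

Let $\phi\colon\SL(2,\C)\to G$ be the principal homomorphism~\cite{Kostant} with $\phi\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)=\exp tf$ and $\phi(\diag(a,a^{-1}))=\prod_{\alpha>0}\alpha^\vee(a)$. It induces an equivariant map $A\colon\C^2\setminus0\to\A$ with $A(1,0)=N$ and $A(-v)=A(v)s_G$. The element $\phi\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ has the form $\wzero h$ and lies in $N\exp(f)N$, so $h^{\omega_i}=\Delta^{w_0\omega_i}(\exp f)>0$.

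Call a triple $(v_0,v_1,v_2)$ in $\R^2$ \emph{positive} if $\det(v_0,v_1)$, $\det(v_1,v_2)$ and $\det(v_2,v_0)$ are positive. Such a triple is $\SL(2,\R)$-equivalent to $((1,0),(0,a),-(b,bt))$ with $a,b,t>0$. Its image under $A$ is then $(N,\wzero h'N,\exp(tf)h''s_GN)$, where $h',h''\in H$ have positive coordinates. So $\M$ is positive there. Positive triples are preserved by rotation, which proves the first claim. For the second, take
\[
v_0=(1,0),\qquad v_1=(0,-1),\qquad v_2=(1,1),\qquad v_3=(-2,-1).
\]
The triples $(-v_0,v_1,v_2)$, $(v_0,v_2,v_3)$, $(v_0,-v_1,v_3)$ and $(v_1,v_2,v_3)$ are all positive.
\end{proof}

\section{Recognizing coordinates by their weights}\label{sec:Criterion}
We treat $n=3$ and $n=4$ together. For $n=3$ the \emph{initial seed} is $Q_G$ with the coordinates $\M$, and the \emph{target coordinates} are those of $\M\circ\rot$. For $n=4$ the initial seed is $Q_{13}$ with the coordinates $\M_{13}$, and the target coordinates are those of $\M_{02}$. We run the flip backwards because both triangles of $Q_{13}$ have the same last flag.

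By \eqref{eq:X}, \eqref{eq:Xglued} and Lemma~\ref{lem:Log}, each non-frozen initial variable $x$ of type $i$ has two neighbours $x_-,x_+$ of type $i$ such that
\begin{equation}\label{eq:Key}
X_x=t_-/t_+,\qquad t_-=\partial_i\log(x_-/x),\qquad t_+=\partial_i\log(x/x_+),
\end{equation}
where each of $t_\pm$ is one of the monomials $t_k$. In particular, $X_x$ has weight zero. By~\eqref{eq:Rule} this persists under mutation, so every variable obtained by mutations has a weight.

\begin{lemma}\label{lem:Regular}
Every variable obtained from the initial seed by mutations is regular on $G^n$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:Birational} and~\ref{lem:MultOne}, the initial variables are pairwise non-proportional primes of $\C[G^n]$. Let $x$ be a non-frozen one. The monomial $t_+$ has a pole along the divisor $x=0$, whereas
\[
t_-+t_+=\partial_i\log(x_-/x_+)
\]
has none. Hence $1+X_x=(t_-+t_+)/t_+$ vanishes on this divisor, and $x^\dagger=M_-(1+X_x)/x$ is regular.

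Consider the coefficient of $\omega_i$ in the weight at the last flag. It is $1$ for $x$. It is also $1$ for $M_+$, in which only the factor $x_+$ contributes. So it is $-1$ for $x^\dagger/x$, and $x$ does not divide $x^\dagger$.

Now let $z$ be obtained by any sequence of mutations. Its Laurent expansion in the initial seed shows that it can have poles only along the divisors $x=0$ with $x$ non-frozen. Its Laurent expansion in the seed mutated at $x$ has denominator prime to $x$. So $z$ has no poles.
\end{proof}

\begin{proposition}\label{prop:Criterion}
Let $z$ be a variable in a seed obtained from the initial seed by mutations. If $z$ has the same weight as a target coordinate $a$, then $z=a$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:Regular}, $z$ is a regular invariant. It does not depend on a flag at which its weight is zero, so Lemma~\ref{lem:MultOne} gives $z=ca$ for a constant $c$. Both functions are defined over $\Q$, so $c\in\Q$. Mutation is subtraction free, so Lemma~\ref{lem:Positive} gives $c>0$.

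The group $G$ and all the coordinates are defined over $\Z$. For a prime $\ell$, divisibility by $\ell$ defines a valuation on $\Q(G^n)$ with residue field $\mathbb F_\ell(G^n)$. By Lemma~\ref{lem:Birational} over $\mathbb F_\ell$, the function $a$ is a unit for this valuation, and the initial variables are units with algebraically independent residues. The latter property survives a mutation. Indeed, the monomials $M_\pm$ are distinct because the quiver stays connected, so $M_++M_-$ has nonzero residue, and the exchange relation is a birational change of the residues. Thus $z$ is a unit, and so is $c$. As this holds for every $\ell$, we get $c=1$.
\end{proof}

\section{Groups of rank 2}\label{sec:Rank2}
It remains to mutate the quivers and record the weights. We abbreviate $j\omega_1+k\omega_2$ to $jk$. For $A_2$, the coordinate $a_{ij}$ has weight $01$ at flag $i$ and $10$ at flag $j$. For the other groups, $a_{01},a_{12},a_{20}$ have weight $10$ at both ends of their side, and $a_{10},a_{21},a_{02}$ have weight $01$ at both ends. By Lemma~\ref{lem:MultOne} and~\eqref{eq:Gammas}, the weights of $a_1,\dots,a_{m-2}$ are
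\begin{equation}\label{eq:FaceWeights}
\begin{array}{rl}
A_2:&(10,10,10),\\
B_2,C_2:&(0q,10,10),\ (01,p0,01),\\
G_2:&(01,10,10),\ (02,30,01),\ (01,20,10),\ (01,30,01).
\end{array}
\end{equation}

Each line of the tables below has the form $x\,x^\dagger=M_++M_-$, in this order, followed by the weight of $x^\dagger$. That weight is the weight of either monomial minus that of $x$. The symbols $z_j$ are intermediate variables. The relations agree with those listed in \cite[Sec.~3.3]{Z} up to relabelling, and they are derived as follows. Start with the ratio of a vertex, given in Section~\ref{sec:Quivers}, and apply the substitution~\eqref{eq:Rule} for each line in turn. On reaching a line where that vertex is mutated, its ratio is the $M_+/M_-$ of that line. After the last line one has its ratio in the final quiver. The arrows between frozen vertices change only in lines where both monomials contain frozen variables, and we list those changes separately.

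\begin{example}
In the $G_2$ flip, $X_{a_2}$ starts as $a_1^3a_4/(a_{03}a_3^3)$. Lines 1 and 2 do not affect it. Line 3 replaces $a_3$ by $a_1a_4/z_2$, giving $z_2^3/(a_{03}a_4^2)$, which is line 4. Likewise, line 23 gives $X_{a_1'}=a_{12}a_{23}a_\infty'/(a_0'z_{14})$. Line 24 replaces $z_{14}$ by $a_{23}a_2'/a_3'$, giving $a_{12}a_\infty'a_3'/(a_0'a_2')$, which is the ratio of $a_1'$ in $Q_{13}$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:Rotation}}
Birationality is Lemma~\ref{lem:Birational}. The quiver $Q_{A_2}$ is invariant under $a_{ij}\mapsto a_{i+1,j+1}$, and for this group we put $a_1'=a_1$. For the other groups the mutations are
\[
\begin{array}{rl@{\qquad}l}
B_2,C_2:&a_1a_1'=a_{01}a_{02}^qa_{12}+a_{20}a_2^q&(10,10,0q)\\
&a_2a_2'=a_{01}^pa_{02}a_{21}+a_{10}(a_1')^p&(p0,01,01)\\[6pt]
G_2:&a_1z_1=a_{01}a_{02}a_3+a_{20}a_2&(11,20,01)\\
&a_2z_2=a_{01}^3a_{02}^2a_4+z_1^3&(31,30,02)\\
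&a_3a_1'=a_{12}z_1+a_{20}a_4&(10,10,01)\\
&z_1a_3'=a_{01}^2a_{02}a_1'+z_2&(20,10,01)\\
&a_4a_2'=a_{21}z_2+a_{10}(a_1')^3&(30,01,02)\\
&z_2a_4'=a_{01}^3a_{02}a_2'+a_{10}(a_3')^3&(30,01,01).
\end{array}
\]
The final ratio of $a_k'$ is the ratio of $a_k$ in~\eqref{eq:X}, with $a_l'$ in place of $a_l$ and $a_{i-1,j-1}$ in place of $a_{ij}$. Among the frozen vertices, the mutations add the arrows $a_{20}\to a_{01},a_{02},a_{12}$ and $a_{10}\to a_{01},a_{02},a_{21}$. These cancel the arrows $a_{01}\to a_{20}$ and $a_{21}\to a_{10}$, reverse the half-arrows on the sides $01$ and $20$, and leave the arrows $a_{20}\to a_{12}$ and $a_{10}\to a_{02}$. So the final quiver is the rotated $Q_G$.

If $a_k$ has weight $(\lambda_0,\lambda_1,\lambda_2)$, then $a_k\circ\rot$ has weight $(\lambda_1,\lambda_2,\lambda_0)$. By~\eqref{eq:FaceWeights} this is the weight of $a_k'$ in every case. Proposition~\ref{prop:Criterion} gives $a_k'=a_k\circ\rot$.\qed

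\subsection{Proof of Theorem~\ref{thm:Flip}}
Birationality is again Lemma~\ref{lem:Birational}. Start from $Q_{02}$, with the weights of the coordinates $\M_{02}$. The mutations are
\[
\begin{array}{rl@{\qquad}l}
A_2:&a_0a_1'=a_{21}a_1+a_{23}\bar a_1&(00,10,10,10)\\
&a_\infty\bar a_1'=a_{03}\bar a_1+a_{01}a_1&(10,10,00,10)\\
&a_1a_0'=a_{30}a_1'+a_{32}\bar a_1'&(00,10,00,01)\\
&\bar a_1a_\infty'=a_{12}\bar a_1'+a_{10}a_1'&(00,01,00,10)\\[6pt]
B_2,C_2:&a_0z_1=a_2\bar a_2+a_{32}\bar a_1^p&(01,p0,p0,01)\\
&a_\infty\bar a_1'=a_{30}\bar a_1+a_{01}a_1&(0q,10,00,10)\\
&a_1z_2=a_{03}^qa_{23}\bar a_1+a_2^q\bar a_1'&(0q,10,10,0q)\\
&a_2\bar a_2'=a_{03}z_1+z_2^p&(01,p0,00,01)\\
&\bar a_1z_3=a_{12}z_2+z_1^q&(00,10,10,0q)\\
&\bar a_2a_2'=a_{21}z_1+a_{10}a_{12}^pa_{32}&(00,01,p0,01)\\
&z_1a_\infty'=a_2'\bar a_2'+a_{10}z_3^p&(00,01,00,01)\\
&z_2a_0'=\bar a_1'z_3+a_{23}(\bar a_2')^q&(00,10,00,10)\\
&z_3a_1'=a_0'(a_2')^q+a_{12}a_{23}(a_\infty')^q&(00,0q,10,10)
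\end{array}
\]
and for $G_2$
\[
\begin{array}{r@{\quad}l@{\qquad}l}
1&a_0z_1=a_4\bar a_2+a_{32}\bar a_1^3&(02,30,30,01)\\
2&a_\infty\bar a_1'=a_{30}\bar a_1+a_{01}a_1&(01,10,00,10)\\
3&a_3z_2=a_{23}a_2+a_1a_4&(01,00,20,01)\\
4&a_2z_3=z_2^3+a_{03}a_4^2&(01,00,30,02)\\
5&a_1z_4=a_{03}a_{23}\bar a_1+\bar a_1'z_2&(01,10,10,01)\\
6&z_2z_5=\bar a_1z_3+a_4z_4&(01,10,20,01)\\
7&a_4z_6=z_1z_3+z_5^3&(02,30,30,02)\\
8&z_3\bar a_2'=a_{03}z_6+z_4^3&(02,30,00,01)\\
9&\bar a_1z_7=\bar a_3z_5+z_1&(01,20,20,01)\\
10&\bar a_2z_8=\bar a_4z_1+a_{32}\bar a_3^3&(01,30,30,01)\\
11&\bar a_4a_4'=a_{21}z_8+a_{10}a_{12}^3a_{32}&(00,01,30,01)\\
12&z_1z_9=z_6z_8+z_7^3&(01,30,30,02)\\
13&z_5z_{10}=z_4z_7+z_6&(01,20,10,01)\\
14&z_4\bar a_3'=\bar a_1'z_{10}+a_{23}\bar a_2'&(01,20,00,10)\\
15&z_6\bar a_4'=\bar a_2'z_9+z_{10}^3&(01,30,00,01)\\
16&\bar a_3z_{11}=a_{12}z_7+z_8&(00,10,20,01)\\
17&z_7z_{12}=z_{10}z_{11}+z_9&(00,10,10,01)\\
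18&z_8z_{13}=a_4'z_9+a_{10}z_{11}^3&(00,01,30,02)\\
19&z_9a_\infty'=\bar a_4'z_{13}+a_{10}z_{12}^3&(00,01,00,01)\\
20&z_{10}a_0'=\bar a_3'z_{12}+a_{23}\bar a_4'&(00,10,00,10)\\
21&z_{11}z_{14}=a_4'z_{12}+a_{12}z_{13}&(00,01,20,01)\\
22&z_{13}a_2'=(a_4')^2a_\infty'+z_{14}^3&(00,02,30,01)\\
23&z_{12}a_1'=a_0'z_{14}+a_{12}a_{23}a_\infty'&(00,01,10,10)\\
24&z_{14}a_3'=a_1'a_4'+a_{23}a_2'&(00,01,20,10).
\end{array}
\]
The final ratios of the primed vertices are those of \eqref{eq:X} and~\eqref{eq:Xglued}, renamed by~\eqref{eq:Names}. Among the frozen vertices, the mutations for $A_2$ cancel $a_{12}\to a_{10}$ and $a_{30}\to a_{32}$, and create $a_{23}\to a_{21}$ and $a_{01}\to a_{03}$. For the other groups they cancel $a_{21}\to a_{10}$, reverse the half-arrow $a_{21}\to a_{12}$, and create $a_{01}\to a_{30}$ and $a_{32}\to a_{21}$. So the final quiver is $Q_{13}$. By~\eqref{eq:FaceWeights}, the weights listed for the primed vertices are those of the coordinates $\M_{13}$.

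Now assign the coordinates $\M_{13}$ to the primed and frozen vertices, and perform the mutations in reverse order. Each line determines the weight of $x$ from those of $x^\dagger$ and $M_+$. The functions we obtain at the vertices of $Q_{02}$ therefore have the weights with which we started, namely those of the coordinates $\M_{02}$. By Proposition~\ref{prop:Criterion} they are these coordinates. Hence $(\mu_G^{\flip})^{-1}\circ\M_{13}=\M_{02}$.\qed

\end{document}
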